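\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\Lie{\mathfrak{l}}
\def\H{\mathcal{H}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\Ha{\mathcal{H}^{\alpha}}
\def\Hat{\widetilde{\mathcal{H}}^{\alpha}}
\def\He{\mathcal{H}^{e}}
\def\Hq{\mathcal{H}^{\mathrm{qed}}}
\def\Hqt{\widetilde{\mathcal{H}}^{\mathrm{qed}}}
\def\Hh{\widehat{\mathcal{H}}}
\def\Gh{\widehat{G}}
\def\D{\Delta}
\def\Y{\mathord{\curlyvee}}
\def\rt{\mathord{\shortmid}}
\def\un{\backslash}
\def\bu{\mathbf{u}}
\def\<{\langle}
\def\>{\rangle}
\def\Id{\mathrm{Id}}
\def\Hom{\mathrm{Hom}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{ela}[equation]{}
\newenvironment{ale}{\begin{ela}\em}{\end{ela}}
\newenvironment{proof}{\noindent{\em Proof.\/}}{\hfill$\square$\par\vspace{.2cm}}

\begin{document}

\title{The QED renormalization group on planar binary trees\\
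with non-commutative counterterms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the counterterms of quantum electrodynamics with values in an
associative algebra $A$ admit a group law, computed order by order and
extending the usual one, if and only if $A$ satisfies $[[a,b],c]=0$. For all
other algebras the obstruction appears at three loops. We then describe a
minimal Hopf algebra on trees whose characters form a group for every $A$, and
we compute the group generated by the matrix renormalizations of the
propagators.
\end{abstract}

\section{Introduction}

Since the work of A.~Connes and D.~Kreimer \cite{CK}, renormalization is
described by Hopf algebras on graphs or trees, and the renormalization group by
their characters. For quantum electrodynamics (QED), Ch.~Brouder and
A.~Frabetti \cite{BF1,BF2,BF} used planar binary trees in place of Feynman
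graphs. Their Hopf algebras were compared with other Hopf algebras on trees by
L.~Foissy \cite{Foissy} and R.~Holtkamp \cite{Holtkamp}. The dual groups, for
commutative coefficients, were described by Frabetti \cite{Frabetti}.

The main theorem of \cite{BF} says that the semidirect coproduct
$\Hq=\Ha\ltimes\He$ of the charge algebra and the electron algebra is a Hopf
algebra, and that its coactions renormalize the propagators. It rests on a
result of R.~Molnar \cite{Molnar} which requires $\Ha$ to be commutative. Thus
the electron counterterms may be matrices, but the charge counterterms must be
central. With several fermions in mind, \cite[Section 2]{BF} asks for a duality
between the renormalization group and characters with values in a
non-commutative algebra $A$. The statement one would like is that, for every
$A$, the $A$-valued counterterms form a group, whose law is the usual one
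whenever they commute.

Later work has examined one particular law, the substitution of series.
Brouder, Frabetti and C.~Krattenthaler \cite{BFK} observed that it is not
associative, although its dual coproduct defines a non-commutative Hopf algebra.
Frabetti and I.~Shestakov \cite{FS} proved that it defines a proalgebraic loop.
J.M.~P\'erez-Izquierdo \cite{PI} proved that this loop is a group exactly when
$A[A,A]=0$, which for unital algebras means that $A$ is commutative. He also
introduced the group generated by the substitutions. These results do not say
whether some other law could be associative, nor what the generated group is.

We answer the first question for every $A$, and the second one for matrices.
We allow any group law which, at each order, is the addition up to a function of
the lower orders. Such a law exists on the QED counterterms if and only if
$[[a,b],c]=0$ in $A$, and it is then unique up to isomorphism. This range goes
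beyond commutative algebras, since it contains the exterior algebras. For every
other algebra a law exists up to two loops and no further. For matrices there is
no smooth law of any form at four loops or more. If the electron counterterms
are to keep their non-commutative product, then the charge counterterms must be
central, as they are in \cite{BF}.

Matrix counterterms therefore generate a larger group. We describe a Hopf
algebra $\Hh$ on pairs of trees, which maps onto $\Hq$, and whose characters
form a group acting on both propagators for every $A$. We compute the subgroup
generated by the $n\times n$ counterterms in orders less than $n$, and deduce
that no proper quotient of $\Hh$ would do. For propagators summed over the trees
we find the generated group at all orders and for all $n\geq2$. It is an
explicit group of matrix differential operators.

\bigskip

Section 2 treats group laws on the counterterms of a general Hopf algebra.
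Sections 3 and 4 contain the constructions on trees. The main results are
Theorems (\ref{main}), (\ref{central}) and (\ref{generated}) in Section 5, and
Theorem (\ref{operators}) on the summed propagators in Section 6.

\bigskip

\noindent{\bf Notations.}
The ground field is $\C$. Unless stated otherwise, algebras are associative and
unital, and subalgebras contain the unit. We write $M_n$ for the algebra of
$n\times n$ complex matrices, $E_{ij}$ for its matrix units, $\C\<W\>$ for the
tensor algebra on $W$, and $*$ for convolution.

\section{Renormalization groups with non-commutative coefficients}

\begin{ale}{\bf Counterterms and group laws.}\label{laws}
Let $\H=\C[W]$ be a graded connected commutative Hopf algebra, where
$W=\bigoplus_{k\geq1}W_k$ has components of finite dimension. We identify
$\g_k=W_k^*$ with the linear forms on $\H_k$ which vanish on decomposable
elements. Then $\g=\bigoplus\g_k$ is a graded Lie algebra for the convolution
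commutator. For an algebra $A$ and $1\leq N\leq\infty$, a {\em counterterm} up
to order $N$ is an element $f=(f_k)$ of
\[
X_N(A)=\prod_{k\leq N}A\otimes\g_k=\Hom_{Alg}(\C\<W_{\leq N}\>,A).
\]
If $B$ is commutative, $X_N(B)$ is a group under convolution, which we denote by
$G_N(B)$. For finite $N$, the convolution exponential is a bijection from
$B\otimes\g/\g_{>N}$ to $G_N(B)$ which carries the Campbell--Hausdorff product
to the group law. It has the form $\exp(f)_k=f_k+p_k(f_1,\dots,f_{k-1})$, where
the $p_k$ are polynomials without constant term.

We call a group law $\bullet$ on $X_N(A)$
\begin{itemize}
\item {\em compatible} if it restricts to the law of $G_N(B)$ for every
commutative subalgebra $B\subset A$;
\item {\em triangular} if $(f\bullet g)_k-f_k-g_k$ depends only on the
components of $f$ and $g$ of order less than $k$.
\end{itemize}
A {\em renormalization law} is a compatible and triangular group law. Any law
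given by a graded coproduct is triangular. We ask for no continuity and no
functoriality in $A$. A renormalization law induces one at every lower order.
\end{ale}

\begin{ale}{\bf The Jordan product.}
Let $A^+$ be the space $A$ with the commutative product
$a\circ b=\frac12(ab+ba)$. We have the classical identity
\begin{equation}\label{jordan}
a\circ(b\circ c)-b\circ(a\circ c)=\tfrac14[[a,b],c].
\end{equation}
So $A^+$ is associative if and only if $[[a,b],c]=0$ for all $a,b,c\in A$.
\end{ale}

\begin{ale}{\bf The Lie algebra of a triangular law.}\label{malcev}
We use the Mal'cev correspondence \cite[Chapter 10]{Khukhro}. A nilpotent group
in which every element has a unique $j$-th root, for all $j\geq1$, has a unique
structure of nilpotent Lie algebra over $\mathbb Q$ whose Campbell--Hausdorff
product is the group law. The group morphisms between such groups are exactly
the Lie algebra morphisms.

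Take a triangular group law with unit $0$ on a finite product
$F_1\times\cdots\times F_N$ of vector spaces. Let $L_k$ be the set of elements
which vanish in orders less than $k$. The truncations are group morphisms. For
$f\in L_k$, both $f\bullet g$ and $g\bullet f$ agree with $f+g$ up to order $k$.
Hence the $L_k$ form a central series. The $j$-th power of $f$ has components
$jf_k$ plus functions of the lower components, so roots exist and are unique.
We obtain a Lie algebra $L=L_1$ such that
\[
[L,L_k]\subset L_{k+1},\qquad L_{N+1}=0,
\]
and the {\em leading term} $f\mapsto f_k$ is an additive isomorphism
$L_k/L_{k+1}\cong F_k$. In particular $L_N$ is central. From now on, sums in $L$
are taken in this Lie algebra.

For a renormalization law on $X_N(A)$, with $N$ finite, put
$a\cdot u=\exp(a\otimes u)\in L$ for $a\in A$ and $u\in\g$, and write $u$ for
$1\cdot u$. For each commutative $B\subset A$, the map $\exp:B\otimes\g\to L$ is
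a Lie morphism. Hence $a\cdot u$ is additive in $u$, we have
$(\lambda a)\cdot u=a\cdot(\lambda u)$ for $\lambda\in\C$, and
\begin{equation}\label{rule}
[a\cdot u,b\cdot v]=(ab)\cdot[u,v]\qquad\mbox{whenever }ab=ba.
\end{equation}
If $u\in\g_k$ and $k\leq N$, then $a\cdot u\in L_k$ has leading term
$a\otimes u$.
\end{ale}

\begin{ela}{\bf Theorem.}\label{general}
Suppose that $\g$ contains a non-zero element $x\in\g_1$ whose centralizer is
$\C x$. Let $y\notin\C x$ be a homogeneous element of the least possible order
$m$. Then $X_N(A)$ has a renormalization law if and only if $N\leq m+1$ or $A^+$
is associative.

For $N=\infty$, any renormalization law is isomorphic to that of
$G_\infty(A^+)$, by a map which is the identity on $X_\infty(B)$ for every
commutative $B\subset A$.
\end{ela}

\begin{proof}
If $A^+$ is associative, the law of $G_N(A^+)$ is a renormalization law, because
$\circ$ is the product of $A$ on each commutative subalgebra.

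Suppose that $N\leq m+1$. Non-zero brackets have order at least $m+1$, so double
brackets vanish in $\g/\g_{>N}$. Then
$[a\otimes u,b\otimes v]=(a\circ b)\otimes[u,v]$ is a Lie bracket on $X_N(A)$,
and $f+g+\frac12[f,g]$ is a triangular group law. Lift the $p_k$ of
(\ref{laws}) to non-commutative polynomials. They define a bijection of $X_N(A)$
which restricts to $\exp$ on each $X_N(B)$. Transporting the law by this
bijection gives a renormalization law.

Conversely, take a renormalization law with $N\geq m+2$. By truncation we may
assume that $N$ is finite. We use repeatedly the following fact:
\begin{equation}\label{cancel}
\mbox{if $\zeta\in L_2$ and $[x,\zeta]=0$, then $\zeta\in L_N$.}
\end{equation}
Indeed, suppose that $\zeta\in L_k\setminus L_{k+1}$ with $2\leq k<N$, and write
$\zeta\equiv\sum a_i\cdot u_i$ modulo $L_{k+1}$, with $u_i\in\g_k$. Then
$[x,\zeta]\in L_{k+1}$ has leading term $\sum a_i\otimes[x,u_i]$. This is not
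zero, since $\ad x$ is injective on $\g_k$.

{\em Step 1: additivity.} Fix $a,b\in A$ and put
$d(u)=(a+b)\cdot u-a\cdot u-b\cdot u$. Then $d(u)\in L_2$, and
$[u,d(v)]=d([u,v])$ by (\ref{rule}). In particular $[x,d(x)]=0$, so $d(x)$ is
central by (\ref{cancel}). It follows that
$[x,d(u)]=d([x,u])=-[u,d(x)]=0$. Therefore
\[
d(u)\in L_N\quad\mbox{and}\quad d([u,v])=0\qquad\mbox{for all }u,v\in\g.
\]

{\em Step 2: the bracket.} Put
\[
\beta(u,v)=[a\cdot u,b\cdot v]-(a\circ b)\cdot[u,v]\ \in L_2.
\]
Expand $[(a+b)\cdot u,(a+b)\cdot v]=(a+b)^2\cdot[u,v]$ by Step 1. This gives
$[a\cdot u,b\cdot v]+[b\cdot u,a\cdot v]=2(a\circ b)\cdot[u,v]$. Together with
the Jacobi identity and (\ref{rule}), we obtain
\begin{equation}\label{beta}
\beta(u,v)=\beta(v,u),\qquad
[u',\beta(u,v)]=\beta([u',u],v)+\beta(u,[u',v]).
\end{equation}
Thus $[x,\beta(x,x)]=0$, and $\beta(x,x)$ is central. Applying $\ad u$ to it, we
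find
\begin{equation}\label{betax}
\beta(x,[x,u])=0.
\end{equation}
Then $[x,\beta(x,v)]=0$, so $\beta(x,v)$ is central. Applying $\ad u$ to it, we
find $\beta([x,u],v)=\beta(x,[u,v])$. Consequently
\[
[x,\beta(u,v)]=\beta(x,[u,v])+\beta(x,[v,u])=0,
\]
and $\beta(u,v)\in L_N$ for all $u,v$.

{\em Step 3: the obstruction.} Since $[a\cdot x,b\cdot x]=\beta(x,x)$ is
central, the Jacobi identity gives
\[
[a\cdot x,[b\cdot x,c\cdot y]]=[b\cdot x,[a\cdot x,c\cdot y]].
\]
Step 2 applies to every pair of elements of $A$. So $[b\cdot x,c\cdot y]$ equals
$(b\circ c)\cdot[x,y]$ up to a central element, and by (\ref{betax}) the left
hand side is $(a\circ(b\circ c))\cdot[x,[x,y]]$. The right hand side is obtained
by exchanging $a$ and $b$. Now $[x,[x,y]]$ is non-zero, of order $m+2\leq N$.
Comparing leading terms, we get $a\circ(b\circ c)=b\circ(a\circ c)$. Hence $A^+$
is associative.

Finally let $N=\infty$, and fix a finite order $k$. Apply Steps 1 and 2 to a
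truncation of order greater than $k$. They show that $d$ and $\beta$ vanish in
the truncation of order $k$. So $a\otimes u\mapsto a\cdot u$ is a Lie morphism
from $A^+\otimes\g/\g_{>k}$ to the Lie algebra of $X_k(A)$. It is bijective,
because it preserves leading terms. The resulting group isomorphisms
$G_k(A^+)\to X_k(A)$ commute with truncation and are the identity on each
$X_k(B)$. Their limit is the required isomorphism.
\end{proof}

At the cost of one more order, triangularity can be replaced by smoothness.

\begin{ela}{\bf Proposition.}\label{smooth}
Keep the hypotheses of (\ref{general}). Let $A$ have finite dimension, and let
$m+3\leq N<\infty$. If the real manifold $X_N(A)$ has a smooth compatible group
law, then $A^+$ is associative.
\end{ela}

\begin{proof}
The Lie algebra of the group is the space $A\otimes\g/\g_{>N}$, and (\ref{rule})
holds with $a\cdot u=a\otimes u$. This is additive in $a$, so $\beta$ again
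satisfies (\ref{beta}). The kernel of $\ad x$ is $F=A\otimes x+A\otimes\g_N$,
and it contains $\beta(x,x)$. Write $\beta(x,x)\equiv2\mu\otimes x$ modulo
$A\otimes\g_N$. Applying $\ad u$, we get $\beta(x,[x,u])=\mu\otimes[x,u]$. The
left hand side is $[x,\beta(x,u)]$, so
\[
\beta(x,u)\in A\otimes u+F.
\]
For $v\in\g_N$ we then have $\beta(x,v)\in F$, and
\[
[x,\beta(y,v)]=\beta([x,y],v)=-[y,\beta(x,v)]\ \in A\otimes[x,y].
\]
Hence $\beta(y,v)\in A\otimes y+F$.

Put $F'=F+A\otimes y+A\otimes[x,y]$. These inclusions give
\begin{align*}
[[a\otimes x,b\otimes x],c\otimes y]&\in F',\\
[a\otimes x,[b\otimes x,c\otimes y]]&\in
(a\circ(b\circ c))\otimes[x,[x,y]]+F'.
\end{align*}
The space $F'$ has no component of order $m+2$. In this order, the Jacobi
identity therefore reads $a\circ(b\circ c)=b\circ(a\circ c)$.
\end{proof}

The next lemma will compute the groups generated by matrix counterterms. Lie
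algebras of this shape are familiar from the theory of non-commutative current
algebras, cf.~\cite{BR}.

\begin{ela}{\bf Lemma.}\label{current}
Let $\R$ be a nilpotent (non-unital) algebra of finite dimension, and let
$n\geq2$. Let $\Sigma\subset1+M_n\otimes\R$ be the image of a polynomial map
defined on a finite-dimensional vector space. Suppose that $\Sigma$ contains $1$
and is stable under conjugation by $GL_n(\C)$. Then $\Sigma$ generates the group
$\exp\Lie$, where $\Lie$ is a Lie algebra of the form
\[
\Lie=\mathfrak{sl}_n\otimes J\ \oplus\ 1\otimes K.
\]
The subspace $J\subset\R$ is closed under $\circ$, and it is a subalgebra if
$n\geq3$. If $J=\R$, then $K$ is spanned by $[\R,\R]$ and $\tr\log\Sigma$.
\end{ela}

\begin{proof}
In an algebraic group, the image of an irreducible variety which contains $1$
generates a closed connected subgroup \cite[Proposition 2.2]{Borel}. Our group
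is unipotent, so this subgroup is $\exp\Lie$, where $\Lie$ is the Lie algebra
generated by $\log\Sigma$. It is stable under $GL_n(\C)$, and
$M_n=\mathfrak{sl}_n\oplus\C$ is a sum of two non-isomorphic simple modules.
This gives the decomposition. The properties of $J$ follow from
\begin{align*}
[(E_{11}-E_{22})\otimes r,E_{12}\otimes s]&=E_{12}\otimes(rs+sr),\\
[E_{12}\otimes r,E_{23}\otimes s]&=E_{13}\otimes rs.
\end{align*}
Let $K'$ be the span of $[\R,\R]$ and $\tr\log\Sigma$. The elements with trace
in $K'$ form a Lie algebra containing $\log\Sigma$, so $K\subset K'$. If $J=\R$,
then $K=\tr\Lie$ contains $\tr[E_{12}\otimes r,E_{21}\otimes s]=[r,s]$ for all
$r,s$, so $K=K'$.
\end{proof}

\section{Substitution on trees}

\begin{ale}{\bf Planar binary trees.}
Let $Y$ be the set of planar binary trees. The order $|t|$ of a tree is its
number of internal vertices, and the number of trees of order $k$ is the Catalan
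number $c_k$. We write $\rt$ for the tree of order $0$ and $t\vee s$ for the
grafting of $t$ and $s$ on a new root. We put $V(t)=\rt\vee t$ and $\Y=V(\rt)$.
The associative products {\em over} and {\em under} have unit $\rt$ and satisfy
\[
r/(t\vee s)=(r/t)\vee s,\qquad (t\vee s)\un r=t\vee(s\un r).
\]
Since $t\vee s=t/V(s)$, the algebra $\Hat=(\C Y,/)$ is free on the trees $V(t)$.
We often write its product by juxtaposition.
\end{ale}

\begin{ale}{\bf The charge Hopf algebra.}
We describe the structure of $\Hat$ by substitutions, in the spirit of
\cite{Frabetti}. For a tree $t$ and a list $\bu=(u_1,\dots,u_{|t|})$ of trees,
let $t[\bu]$ be obtained by inserting $u_i$ on the left edge of the $i$-th
vertex of $t$. Precisely,
\[
\rt[\ ]=\rt,\qquad (t\vee s)[\bu,v,\bu']=(t[\bu]/v)\vee s[\bu'].
\]
An induction on $t$ gives
\begin{equation}\label{under}
(t\un s)[\bu,\bu']=t[\bu]\un s[\bu'].
\end{equation}
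Put $\bar\bu=u_1/\cdots/u_{|t|}$, and define
\[
\delta r=\sum_{r=t[\bu]}t\otimes\bar\bu,\qquad
\D r=\sum_{r=t[\bu]/v}t\otimes\bar\bu\,v.
\]
The definition of $t[\bu]$ gives $\delta V(s)=(V\otimes\Id)\delta s$ and
$\delta(t\vee s)=\D t\;\delta V(s)$. Separating the terms with $v=\rt$ gives
$\D(t\vee s)=\D t\,\bigl(\delta V(s)+\rt\otimes V(s)\bigr)$. These are the
recursions of \cite[Section 4]{BF}, where it is proved that $(\Hat,\D)$ is a
graded connected Hopf algebra. Since $V$ is injective, the coassociativity of
$\D$ on $V(s)$ says that
\begin{equation}\label{coaction}
(\delta\otimes\Id)\delta s=(\Id\otimes\D)\delta s.
\end{equation}
Finally, we put
\[
\partial_st=\sum_{i=1}^{|t|}t[\rt,\dots,\rt,V(s),\rt,\dots,\rt],
\]
with $V(s)$ in position $i$, and we write $\partial$ for $\partial_{\rt}$.
\end{ale}

\begin{ela}{\bf Lemma.}\label{injective}
The operator $\partial$ is injective on the span of the trees of positive order.
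\end{ela}

\begin{proof}
Write a tree as a word $\omega=g_1\cdots g_k$ in the letters $V(t)$, with
$k\geq1$. Then $\partial\omega$ is the sum of the $k$ words
$g_1\cdots g_{i-1}\,\Y\,g_i\cdots g_k$ and of words of length $k$. Order the
letters so that $\Y$ is the smallest, and order the words of a given length
lexicographically. The smallest of these $k$ words is $\Y\omega$. Now take a
non-zero linear combination of trees, and let $\omega$ be the smallest among its
longest words. In the image under $\partial$, the word $\Y\omega$ comes only
from $\omega$, and with a positive multiplicity. So the image is not zero.
\end{proof}

\section{Non-commutative QED Hopf algebras on trees}

\begin{ale}{\bf The free product.}
Let $\He$ be the free algebra on symbols $\<s\>$, for $s\neq\rt$, and put
$\<\rt\>=1$. Let $\Hqt$ be the free product of $\Hat$ and $\He$, graded by the
order of the trees. We extend $\D$ to an algebra morphism on $\Hqt$ by
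\begin{equation}\label{electron}
\D\<r\>=\sum_{r=t[\bu]\un s}\<t\>\otimes\bar\bu\,\<s\>.
\end{equation}
For instance,
\begin{align*}
\D\<\Y/\Y\>&=\<\Y/\Y\>\otimes1+\<\Y\>\otimes\Y+1\otimes\<\Y/\Y\>,\\
\D\<\Y\un\Y\>&=\<\Y\un\Y\>\otimes1+\<\Y\>\otimes\<\Y\>+1\otimes\<\Y\un\Y\>.
\end{align*}
Making the generators $V(t)$ central gives the Hopf algebra $\Hq$ of \cite{BF}.
A recursive coproduct on trees with two colours of root goes back to \cite{BF1},
see also \cite{BF2}. We claim no priority for the next lemma, which we need in
the closed form (\ref{electron}).
\end{ale}

\begin{ela}{\bf Lemma.}\label{hopf}
The algebra $\Hqt$ is a graded connected Hopf algebra.
\end{ela}

\begin{proof}
The map $\D$ is graded and counital, so it is enough to check coassociativity on
the generators $\<r\>$. Write $\delta p=\sum p_{(l)}\otimes p_{(r)}$, so that
$\D\<r\>=\sum_{r=p\un s}\<p_{(l)}\>\otimes p_{(r)}\<s\>$. By (\ref{under}), we
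have in $\C Y\otimes\C Y\otimes\Hat$
\[
\sum_{p_{(l)}=t\un t'}t\otimes t'\otimes p_{(r)}
=\sum_{p=t[\bu]\un t'[\bu']}t\otimes t'\otimes\bar\bu\,\bar\bu'
=\sum_{p=q\un q'}q_{(l)}\otimes q'_{(l)}\otimes q_{(r)}q'_{(r)}.
\]
Therefore
\begin{align*}
(\D\otimes\Id)\D\<r\>&=\sum_{r=q\un q'\un s}
\<q_{(l)(l)}\>\otimes q_{(l)(r)}\<q'_{(l)}\>\otimes q_{(r)}q'_{(r)}\<s\>,\\
(\Id\otimes\D)\D\<r\>&=\sum_{r=q\un q'\un s}
\<q_{(l)}\>\otimes q_{(r)(1)}\<q'_{(l)}\>\otimes q_{(r)(2)}q'_{(r)}\<s\>.
\end{align*}
These are equal by (\ref{coaction}).
\end{proof}

\begin{ale}{\bf The Hopf algebra on pairs of trees.}
Let $\P\subset\Hqt$ be the span of the words $u\<s\>$, for $u,s\in Y$. By
(\ref{electron}) it is a graded subcoalgebra, and
$\dim\P_k=\sum_{i+j=k}c_ic_j=c_{k+1}$. Let $\Hh$ be the free algebra on $\P$,
where $1\in\P$ is identified with the unit, and extend $\D$ multiplicatively.
This is a graded connected Hopf algebra, and we have surjective Hopf morphisms
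\[
\Hh\longrightarrow\Hqt\longrightarrow\Hq.
\]
It is an instance of the standard construction of cogroups from coalgebras
\cite{Berstein,BH}.

From now on, $W$ is the span of the generators $V(t)$ and $\<s\>$, and
$\H=\C[W]$ is the abelianization of $\Hqt$. The counterterms $X_\infty(A)$ are
thus the $A$-valued characters of $\Hqt$.
\end{ale}

\begin{ela}{\bf Proposition.}\label{biggroup}
For every algebra $A$, the set $\Gh(A)=\Hom_{Alg}(\Hh,A)$ is a group under
convolution on $\P$. It contains $X_\infty(A)$, and it contains $G_\infty(B)$ as
a subgroup for every commutative $B\subset A$. It acts faithfully from the right
on pairs of amplitudes $U^\gamma,U^e:Y\to A$, an element $\phi$ sending them to
\[
R^\gamma(r)=\sum_{r=t[\bu]/v}U^\gamma(t)\,\phi(\bar\bu\,v),\qquad
R^e(r)=\sum_{r=t[\bu]\un s}U^e(t)\,\phi(\bar\bu\,\<s\>).
\]
\end{ela}

\begin{proof}
The set $\Gh(A)$ consists of the linear maps $\phi:\P\to A$ with $\phi(1)=1$.
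They form a group under convolution, because $\P$ is a graded connected
coalgebra. A character of $\Hqt$ is determined by its restriction to
$\P\supset W$, and restriction preserves convolution. The span of the trees and
the span of the $\<t\>$ are right coideals of $\P$, and the two formulas read
$R=U*\phi$. So they define an action. If $U^e$ is the indicator function of
$\Y$, then $R^e(u\vee s)=\phi(u\<s\>)$. So the action is faithful.
\end{proof}

For central charge counterterms, these are the formulas given by the coactions
of \cite{BF}. In that paper the electron counterterm is also composed with the
pruning antipode, which is a change of coordinates.

\section{QED renormalization group on trees}

\begin{ale}{\bf The QED Lie algebra.}
Let $\xi_t$ and $\eta_s$ be the basis of $\g$ dual to the generators $V(t)$ and
$\<s\>$. They have orders $|t|+1$ and $|s|$. They vanish on $1$ and on
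decomposable elements, so the formulas for $\D$ give
\begin{equation}\label{brackets}
[\xi_t,\xi_s]=\xi_{\partial_st}-\xi_{\partial_ts},\qquad
[\eta_t,\xi_s]=\eta_{\partial_st},\qquad
[\eta_t,\eta_s]=\eta_{t\un s}-\eta_{s\un t},
\end{equation}
where the indices are extended by linearity. Let $x=\xi_{\rt}$. It corresponds
to the one-loop vacuum polarization. Then $[\xi_t,x]=\xi_{\partial t}$ and
$[\eta_s,x]=\eta_{\partial s}$. By (\ref{injective}), the centralizer of $x$ is
$\C x$.
\end{ale}

\begin{ela}{\bf Theorem.}\label{main}
Let $A$ be any algebra.
\begin{enumerate}
\item For $3\leq N\leq\infty$, the QED counterterms $X_N(A)$ have a
renormalization law if and only if $[[a,b],c]=0$ for all $a,b,c\in A$. For
$N\leq2$ they always have one.
\item For $N=\infty$, such a law is isomorphic to that of $G_\infty(A^+)$, by a
map which fixes every counterterm whose values commute.
\item If $A$ has finite dimension and does not satisfy the identity, then
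$X_N(A)$ has no smooth compatible group law for $4\leq N<\infty$.
\end{enumerate}
The same holds for the charge counterterms alone, with the bounds on $N$ raised
by one.
\end{ela}

\begin{proof}
Apply (\ref{general}), (\ref{smooth}) and (\ref{jordan}), with $y=\eta_{\Y}$ and
$m=1$. The Lie algebra of the charge group is spanned by the $\xi_t$, and there
we take $y=\xi_{\Y}$ and $m=2$.
\end{proof}

The identity holds in exterior algebras, whose commutators are even and hence
central. It fails in $M_n$ for $n\geq2$, since
$[[E_{11},E_{12}],E_{11}]=-E_{12}$.

The law of $G_N(A^+)$ multiplies the electron counterterms through $\circ$,
whereas $\Hq$ multiplies them through the product of $A$. We now show that the
latter is possible only in the range covered by \cite{BF}. For a subalgebra
$B\subset A$, let $X_N(B,A)$ be the set of counterterms with $f(V(t))\in B$ for
all $t$.

\begin{ela}{\bf Theorem.}\label{central}
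Let $3\leq N\leq\infty$. The subalgebra $B$ is central in $A$ if and only if
$X_N(B,A)$ has a triangular group law such that:
\begin{itemize}
\item[(i)] it restricts to the law of $G_N(B')$ for every commutative subalgebra
$B'\subset B$;
\item[(ii)] on the counterterms which vanish on all the $V(t)$, it restricts to
the pruning product $(f\bullet g)\<r\>=\sum_{r=t\un s}f\<t\>\,g\<s\>$.
\end{itemize}
\end{ela}

\begin{proof}
Suppose that $B$ is central, and let $f,g\in X_\infty(B,A)$. For a tree $u$ and
$h\in\P$ we have $(f*g)(uh)=(f*g)(u)\,(f*g)(h)$, because $g(\Hat)$ is central.
So $X_\infty(B,A)$ is a submonoid of $\Gh(A)$. Its law is triangular, so
inverses can be found order by order. It satisfies (i) and (ii), and so do its
truncations.

Conversely, truncate the law at order $3$ and let $L$ be its Lie algebra, as in
(\ref{malcev}). The convolution exponential defines $b\cdot u\in L$ for $b\in B$
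and $u\in\g$, and $a\cdot\eta_t\in L$ for $a\in A$. By (i), the rule
(\ref{rule}) holds for coefficients in $B$. By (ii),
\[
[a\cdot\eta_t,a'\cdot\eta_s]=(aa')\cdot\eta_{t\un s}-(a'a)\cdot\eta_{s\un t}.
\]
Put $p=\Y\un(\Y/\Y)$ and $q=(\Y/\Y)\un\Y$. Let $\ell:L_3\to A$ be the sum of the
coefficients of $\eta_p$ and $\eta_q$. The quotient $L_2/L_3$ is spanned by the
elements $b\cdot\xi_{\Y}$, $a\cdot\eta_{\Y/\Y}$ and $a\cdot\eta_{\Y\un\Y}$.
Applying $\ad\eta_{\Y}$ to them gives respectively
\[
b\cdot\eta_{V(\Y)\vee\rt},\qquad a\cdot\eta_p-a\cdot\eta_q,\qquad 0.
\]
The tree $V(\Y)\vee\rt$ is neither $p$ nor $q$. Hence $\ell$ vanishes on
$[\eta_{\Y},L_2]$. Since $[\eta_{\Y},a\cdot\eta_{\Y}]=0$, the Jacobi identity
gives
\[
[\eta_{\Y},[a\cdot\eta_{\Y},b\cdot x]]=[a\cdot\eta_{\Y},b\cdot\eta_{\Y/\Y}]
=(ab)\cdot\eta_p-(ba)\cdot\eta_q.
\]
Applying $\ell$, we obtain $ab=ba$ for all $a\in A$ and $b\in B$.
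\end{proof}

\begin{ale}{\bf The group generated by matrix counterterms.}
Let $N$ be finite, and let $\R$ be the dual of
$\P_{1,N}=\P_1\oplus\cdots\oplus\P_N$, with the convolution product. The
truncation of $\Gh(A)$ at order $N$ is the group $1+A\otimes\R$. Let $\log\Id$
be the convolution logarithm of the identity map of $\Hqt$. We denote by $T_N$
the space of all $h\in\P_{1,N}$ such that $\D h$ is a symmetric tensor and
$(\log\Id)(h)$ is a sum of commutators in $\Hqt$. It does not depend on the size
of the matrices.
\end{ale}

\begin{ela}{\bf Theorem.}\label{generated}
For $n>N\geq2$, the counterterms $X_N(M_n)$ generate the group
\[
\bigl\{\phi\in1+M_n\otimes\R\ :\ \tr\,(\log\phi)(h)=0\mbox{ for all }h\in
T_N\bigr\}.
\]
Consequently, no non-zero element of $\Hh$ vanishes on the subgroup of
$\Gh(M_n)$ generated by $X_\infty(M_n)$ for every $n$.
\end{ela}

\begin{proof}
We apply (\ref{current}) to $\Sigma=X_N(M_n)$. Since $n\geq3$, the space $J$ is
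a subalgebra. Let $\omega=g_1\cdots g_k$ be a word in the generators of $\Hqt$
which belongs to the basis of $\P_{1,N}$. Then $k\leq N<n$. Define a counterterm
on the generators by
\begin{equation}\label{path}
\phi(g)=\sum_{i\,:\,g_i=g}E_{i,i+1}.
\end{equation}
As an element of $1+M_n\otimes\R$, it is
$\phi=1+\sum_{i\leq j}E_{i,j+1}\otimes(g_i\cdots g_j)^*$, where the star denotes
the dual basis. Its logarithm is strictly upper triangular, so it has entries in
$J$. The same is then true of $\phi-1$, and $\omega^*\in J$. Hence $J=\R$.

It remains to show that $T_N$ is the orthogonal of $K$. An element $h$ is
orthogonal to $[\R,\R]$ if and only if $\D h$ is symmetric. For a character
$\phi$ we have $(\log\phi)(h)=\phi((\log\Id)(h))$, and $(\log\Id)(h)$ is a
combination of words of lengths between $1$ and $N$. We claim that such a
combination has zero trace for all $\phi$ only if it is a sum of commutators;
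the converse is clear. By rescaling $\phi$, we may assume that all its words
have the same length $k$. For any word $\omega$ of length $k$, use (\ref{path})
with indices taken modulo $k$. The trace of $\phi$ on a word of length $k$ is
then a fixed positive integer if this word is a rotation of $\omega$, and zero
otherwise. So the coefficients sum to zero on each rotation class, which proves
the claim.

For the last assertion, note that an element of $\Hh$ is a non-commutative
polynomial in a basis of some $\P_{1,N}$. For $n>N$ the generated group contains
all the $\phi$ which take strictly upper triangular values on this basis. A
polynomial which vanishes on strictly upper triangular matrices of all sizes is
zero, as the substitutions (\ref{path}) show.
\end{proof}

Thus $\Gh$ is the smallest group functor, represented by a quotient of $\Hh$,
which contains the counterterms. In order $k\leq N$, the generated group has at
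least $(n^2-1)c_{k+1}$ parameters, whereas a counterterm has $n^2(c_k+c_{k-1})$.

\section{Matrix renormalization of QED propagators}

Let $\phi\in X_\infty(A)$ be a counterterm, and put
\[
z=\sum_{t\in Y}\phi(t)\alpha^{|t|}=1+\sum_{k\geq1}z_k\alpha^k,\qquad
w=\sum_{s\in Y}\phi\<s\>\alpha^{|s|}=1+\sum_{k\geq1}w_k\alpha^k.
\]
These series are the inverses of the renormalization factors $Z_3$ and $Z_2$,
and their coefficients can be arbitrary elements of $A$. Let
$D=\sum D_k\alpha^k$ and $S=\sum S_k\alpha^k$ be the bare photon and electron
propagators, where $D_k$ and $S_k$ are the sums of $U^\gamma(t)$ and $U^e(t)$
over the trees of order $k$. Summing the formulas of (\ref{biggroup}) over all
trees $r$, we obtain the renormalized propagators
\[
\bar D=\sum_kD_k\,\alpha^kz^{k+1},\qquad \bar S=\sum_kS_k\,\alpha^kz^kw.
\]
These are non-commutative forms of Dyson's formulas, cf.~\cite{BF2,FS}. Let
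$\rho_{z,w}$ be the operator which sends $\sum f_k\alpha^k$ to
$\sum f_k\alpha^kz^kw$. The electron propagator is renormalized by $\rho_{z,w}$,
and $\alpha D$ is renormalized by $\rho_{z,1}$.

For commutative coefficients these operators form two groups: the semidirect
product of formal diffeomorphisms and invertible series, and the group of formal
diffeomorphisms. Their Lie algebras consist of first order differential
operators. For $x=\alpha^2\partial_\alpha$ we have
$[x,\alpha^{k+1}\partial_\alpha]=(k-1)\alpha^{k+2}\partial_\alpha$ and
$[x,\alpha^k]=k\alpha^{k+1}$. So (\ref{general}) and (\ref{smooth}) apply, with
$m=1$ and $m=2$ respectively, and Theorem (\ref{main}) holds for these two
groups as well. We now determine what replaces them for matrices.

For $P\in M_n[\theta]$, let $P(\theta)\alpha^k$ act from the right on
$M_n[[\alpha]]$ by $f\alpha^i\mapsto fP(i)\alpha^{i+k}$. Thus $\theta$ is the
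Euler operator, and
\[
P(\theta)\alpha^k\ Q(\theta)\alpha^l=P(\theta)Q(\theta+k)\,\alpha^{k+l},\qquad
\rho_{z,w}=\sum_{j\geq0}\binom{\theta}{j}(z-1)^jw.
\]
To work up to order $N$ means to set the terms $P(\theta)\alpha^k$ with $k>N$
equal to zero.

\begin{ela}{\bf Theorem.}\label{operators}
Let $n\geq2$ and $1\leq N<\infty$. Up to order $N$, the operators $\rho_{z,w}$
with coefficients in $M_n$ generate the group of all
\[
\exp\Bigl(\sum_{k=1}^NP_k(\theta)\alpha^k\Bigr),\qquad P_k\in M_n[\theta],\quad
\deg P_k\leq k,\quad\deg\tr P_k\leq\max(1,k-2).
\]
The operators $\rho_{z,1}$ generate the subgroup defined by $P_k(0)=0$ for all
$k$.
\end{ela}

\begin{proof}
We apply (\ref{current}). For the electron, $\R$ is the span of the
$\theta^j\alpha^k$ with $1\leq k\leq N$ and $0\leq j\leq k$. For the photon,
$\R$ is the subalgebra given by $j\geq1$. Differentiating $\rho_{z,w}$ at the
identity shows that $\Lie$ contains $M_n\otimes\theta\alpha^k$, and also
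$M_n\otimes\alpha^k$ in the electron case. The Jordan product with
$\theta\alpha$ raises by one both the order and the degree in $\theta$. So $J$
contains an element of each order $k$ and each allowed degree $j$, and $J=\R$.

Let $K_0\subset\R$ be the span of the $\theta^j\alpha^k$ with
$j\leq\max(1,k-2)$. We must show that $K=K_0$. We have
\[
[\theta^i\alpha^k,\theta^j\alpha^l]
=\bigl((jk-il)\,\theta^{i+j-1}+\mbox{lower degrees}\bigr)\,\alpha^{k+l}.
\]
The first coefficient vanishes when $i=k$ and $j=l$. So the degree is always at
most $k+l-2$, and $[\R,\R]\subset K_0$. On the other hand,
$[\theta\alpha,\theta^j\alpha^{k-1}]$ has degree exactly $j$ when $j\leq k-2$.
Since $K$ contains $[\R,\R]$ and the elements of $\R$ of degree at most $1$, we
get $K_0\subset K$.

It remains to prove that $\tr\log\rho_{z,w}\in K_0$. Fix $k\geq2$. The
coefficient of $\alpha^k$ in $\log\rho_{z,w}$ is a sum of words in the $z_i$ and
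$w_i$ whose indices add up to $k$. Each word is multiplied by a polynomial in
$\theta$ which does not depend on $n$, and whose degree is at most the number of
letters $z_i$ in the word. The only words with at least $k-1$ such letters are
$z_1^k$ and the rotations of $z_1^{k-2}z_2$ and of $z_1^{k-1}w_1$. Hence, modulo
polynomials of degree at most $k-2$, the trace of this coefficient is
\[
q_1(\theta)\tr(z_1^k)+q_2(\theta)\tr(z_1^{k-2}z_2)+q_3(\theta)\tr(z_1^{k-1}w_1).
\]
Here the $q_i$ are the coefficients of the same three monomials in the case
$n=1$. In that case $\log\rho_{z,w}$ is a first order differential operator, so
$\deg q_i\leq1$. This completes the proof.
\end{proof}

In each order $k\geq3$, the two groups have $(k+1)n^2-2$ and $kn^2-2$ parameters
respectively. For the $4\times4$ matrices of QED these numbers are $16k+14$ and
$16k-2$, whereas each renormalization factor has only $16$ coefficients in that
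order.

\section{Conclusions}

The duality asked for in \cite{BF} holds on the counterterms themselves, for a
triangular law, exactly when $[[a,b],c]=0$. It holds for every algebra after
passing to $\Hh$. In that case the counterterms of the reducible words $u\<s\>$
become independent parameters, and Theorem (\ref{generated}) shows that no
algebraic relation valid for all matrix sizes survives among them.

One point remains open. Theorem (\ref{operators}) covers all orders and all
sizes, but on trees we have determined the generated group only in orders less
than $n$. Some restriction of this kind is needed. The generators $\Y$ and
$V(\Y)$ are primitive, so a Lie identity of $M_n$ in two variables gives a
primitive element of $\P$ on which the whole generated group vanishes. Can the
remaining equations of this group be described in terms of the polynomial
identities of $M_n$?

\begin{thebibliography}{99}

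\bibitem{BR} A.~Berenstein and V.~Retakh.
{\em Lie algebras and Lie groups over noncommutative rings},
Adv. Math. {\bf 218} (2008), 1723--1758.

\bibitem{BH} G.M.~Bergman and A.O.~Hausknecht.
{\em Cogroups and Co-rings in Categories of Associative Rings},
Math. Surveys Monogr. {\bf 45}, Amer. Math. Soc., 1996.

\bibitem{Berstein} I.~Berstein.
{\em On co-groups in the category of graded algebras},
Trans. Amer. Math. Soc. {\bf 115} (1965), 257--269.

\bibitem{Borel} A.~Borel.
{\em Linear Algebraic Groups}, second edition, Springer, 1991.

\bibitem{BF1} Ch.~Brouder and A.~Frabetti.
{\em Renormalization of QED with planar binary trees},
Eur. Phys. J. C {\bf 19} (2001), 715--741.

\bibitem{BF2} Ch.~Brouder and A.~Frabetti.
{\em Noncommutative renormalization for massless QED}, hep-th/0011161.

\bibitem{BF} Ch.~Brouder and A.~Frabetti.
{\em QED Hopf algebras on planar binary trees},
J. Algebra {\bf 267} (2003), 298--322, math/0112043.

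\bibitem{BFK} Ch.~Brouder, A.~Frabetti and C.~Krattenthaler.
{\em Non-commutative Hopf algebra of formal diffeomorphisms},
Adv. Math. {\bf 200} (2006), 479--524.

\bibitem{CK} A.~Connes and D.~Kreimer.
{\em Renormalization in quantum field theory and the Riemann--Hilbert problem I},
Comm. Math. Phys. {\bf 210} (2000), 249--273.

\bibitem{Foissy} L.~Foissy.
{\em Les alg\`ebres de Hopf des arbres enracin\'es d\'ecor\'es, II},
Bull. Sci. Math. {\bf 126} (2002), 249--288.

\bibitem{Frabetti} A.~Frabetti.
{\em Groups of tree-expanded series},
J. Algebra {\bf 319} (2008), 377--413.

\bibitem{FS} A.~Frabetti and I.P.~Shestakov.
{\em Loop of formal diffeomorphisms and Fa\`a di Bruno coloop bialgebra},
Adv. Math. {\bf 351} (2019), 495--569.

\bibitem{Holtkamp} R.~Holtkamp.
{\em Comparison of Hopf algebras on trees},
Arch. Math. {\bf 80} (2003), 368--383.

\bibitem{Khukhro} E.I.~Khukhro.
{\em $p$-Automorphisms of Finite $p$-Groups},
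London Math. Soc. Lecture Note Ser. {\bf 246}, Cambridge Univ. Press, 1998.

\bibitem{Molnar} R.K.~Molnar.
{\em Semi-direct products of Hopf algebras},
J. Algebra {\bf 47} (1977), 29--51.

\bibitem{PI} J.M.~P\'erez-Izquierdo.
{\em The loop of formal power series with noncommutative coefficients under
substitution}, arXiv:1803.04441.

\end{thebibliography}
\end{document}
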